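# Exact temperature-dependent Barkhausen exponents in the weakly disordered 2D random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the square-lattice random-field Ising model under Metropolis dynamics, in the limit of low temperature $T$ and long waiting time $t$ with $\theta=\frac12T\ln t$ fixed, followed by the limit of weak disorder. We prove that the jumps of a driven domain wall have a limiting size distribution, with a power law at small sizes whose exponent we determine as a function of temperature. For sweeps that approach the coercive field, this exponent is $1-1/\sqrt2$ at low temperature and tends to $1$ as $\theta\to2$. At low temperature the large jumps follow a second power law, with exponent $4/3$. We also determine the coercive field for every $\theta<2$.

## 1 Introduction

A slowly driven disordered system spends most of its time in metastable states and leaves them in short bursts. The sizes of the bursts often follow a power law, whose exponent is used to classify the system. In ferromagnets the bursts are the Barkhausen jumps $\Delta m$, with density proportional to $\Delta m^{-\alpha}$. Measurements on iron films show that $\alpha$ depends on temperature [2].

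Metra, Zorrilla, Zani, Puppin and Biscari [1] found such a dependence in Metropolis simulations of planar random Ising models. They also fitted the coercive field to Gaunt's $T^{2/3}$ law [3]. Later simulations treated cluster dynamics [4], three dimensions [5] and the triangular lattice [6]. To our knowledge, no positive-temperature value of $\alpha$ has been derived for these planar models.

The closest rigorous work is that of Ding, Yang and Zhuang [7]. They prove that the zero-temperature model of Sethna et al. [8] reverses at the field $4-2\sqrt2$ when the disorder is weak. They also define the positive-temperature evolution, but treat only its athermal and ground-state limits. Here we study the regime between these two.

The Hamiltonian is
$$\mathcal H=-\sum_{\langle u,v\rangle}s_us_v-\sum_v(B+h_v)s_v, \tag{1}$$
where the $h_v$ are independent centred Gaussians of variance $\sigma^2$. Starting from negative saturation, we raise $B$ in steps and hold each value for a time $t=e^{2\theta/T}$. We let $T\to0$, then the field step tend to zero, and then $\sigma\to0$. We prove the following.

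- At every disorder, the dynamics converges to a deterministic rule that depends on $T$ and $t$ only through $\theta$ (Proposition 1).
- At weak disorder the magnetization reverses at a field $B_*(\theta)$ given by a finite-dimensional variational problem (Theorem 1).
- The jumps of a wall driven up to a field $\bar B<B_*$ have a limiting histogram, with an exact exponent $\alpha(\bar B,\theta)$ at small sizes (Theorem 2).

Writing $\alpha_*$ for the limit of $\alpha$ as $\bar B\uparrow B_*$, we obtain:

| range | $B_*$ | $\alpha_*$ |
|---|---|---|
| $0\le\theta<\theta_1\approx0.908$ | $4-2\sqrt2-\theta$ | $1-1/\sqrt2$ |
| $\theta_1<\theta<\theta_2\approx0.945$ | $4\sqrt3-6-(\sqrt3-1)\theta$ | $1-\sqrt3/4$ |
| $32/25\le\theta<2$ | $\displaystyle\max_{n\ge1}\frac{2-\theta-\theta/\sqrt n}{1+\sqrt n}$ | $1-1/\sqrt n$ |

In the last line $n\ge16$ is the largest maximizer. The theorems also cover the remaining range, where we have not solved the variational problem in closed form.

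Several ideas come from earlier work. The competition between rare activating sites and rare obstacles is that of polluted bootstrap percolation [9], applied to this model in [7]; see also [10]. That $T\ln t$ can act as a field goes back to Néel [11]. Exponents produced by pooling events over a sweep are discussed in [12]. The value $4/3$ is familiar from directed sandpiles [13], and tilted pinned interfaces are studied in [14].

Section 2 derives the low-temperature rule and the coercive field. Section 3 treats the Barkhausen noise, and Section 4 discusses the results.

## 2 Reversal transition in the random-field Ising model

### 2.1 Finite temperatures

A sample is either $\mathbb Z^2$ or a finite set with frozen spins outside it. We identify a configuration with its set $A$ of plus spins, and put $U=\mathcal H/2$ and $g=-h$. Flipping a minus site $v$ with $j$ plus neighbours changes $U$ by
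$$4-2j-B+g_v. \tag{2}$$
Hence $U$ is submodular: flipping a given set costs less when more of the other spins are plus.

A *move* from $A$ is a sequence of flips of distinct minus sites along which $U-U(A)$ stays in $[0,\theta]$ until the last flip, which makes it negative. A configuration is *stable* if it has no move. For $\theta=0$ this is the usual athermal rule.

A move remains a move, possibly shortened, if we raise $B$, $\theta$, the $h_v$ or other spins. A stable set therefore stays stable when we restrict it to a subregion and lower the fields or the outside spins.

**Lemma 1.** *If $C\subset A$, $A$ is stable and $C$ is not, then $C$ has a move contained in $A$.*

*Proof.* For each initial segment $X$ of a move from $C$, submodularity gives
$$U(C\cup X)-U(C)\ge[U(C\cup(X\cap A))-U(C)]+[U(A\cup X)-U(A)].$$
Each flip changes only one bracket. While both are nonnegative, both are at most $\theta$. Eventually one becomes negative, and the second cannot do so first because $A$ is stable. The flips in $X\cap A$ then form the required move. ∎

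If $A$ and $A'$ are stable, so is $A\cap A'$, since a move from it inside $A$ would give a move from $A'$. Moves are finite, so there is a smallest stable set $A_\theta(B)$. It increases with $B$ and $\theta$. On $\mathbb Z^2$ it is the increasing limit of the corresponding sets in boxes with minus spins outside.

**Proposition 1.** *Fix a finite sample, $\theta>0$ and fields $B_1<\dots<B_k$. Run continuous-time Metropolis dynamics from all minus, holding each field for a time $e^{2\theta/T}$. For almost every $h$, the state at the end of step $i$ is $A_\theta(B_i)$ with probability tending to one as $T\to0$.*

*Proof.* Almost surely no two configurations have values of $U$ differing by $0$ or $\theta$. Put $A=A_\theta(B_i)$. By induction we may assume that the step starts below $A$. The dynamics is monotone, so it lies between two chains. The lower one has the spins outside $A$ frozen minus. The upper one starts from $A$ and has the spins of $A$ frozen plus.

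In the lower chain, every state other than $A$ has a move inside $A$, by Lemma 1. So $A$ is the ground state, and every state is joined to it by a path along which $U$ rises by at most some $\theta'<\theta$ above its initial value. The Holley–Stroock bound [15] then gives a spectral gap of at least $ce^{-2\theta'/T}$. The chain equilibrates and ends at $A$.

For the upper chain we claim that no path from $A$ on which $U\le U(A)+\theta$ reaches a lower energy. The argument is adapted from Bienstock and Seymour [16]. If such a path exists, consider all sequences $A=C_0,\dots,C_n$ of supersets of $A$ with
$$|C_j\setminus C_{j-1}|\le1,\qquad U(C_j)\le U(A)+\theta,\qquad U(C_n)<U(A).$$
Minimize first $n$, then $\sum U(C_j)$, then $\sum|C_j|$. Suppose that $C_{j-1}\not\subset C_j$. If $U(C_{j-1}\cap C_j)\le U(C_{j-1})$, replace $C_{j-1}$ by the intersection. Otherwise submodularity gives $U(C_{j-1}\cup C_j)<U(C_j)$, and we replace $C_j$ by the union. Either replacement improves the sequence. The optimal sequence is therefore increasing and gives a move from $A$, a contradiction.

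By reversibility, the upper chain is in a state $C$ at any given time with probability at most $e^{-2(U(C)-U(A))/T}$. It therefore crosses the level $U(A)+\theta$ at a rate $o(1/t)$, and it ends at $A$. ∎

### 2.2 Activators and pins

From now on $B>0$ and $B+\theta<2$. We write $\varepsilon=e^{-1/(2\sigma^2)}$, and "whp" means with probability tending to one as $\sigma\to0$. Distances are in the maximum norm, and integer parts are omitted.

A site is an *activator* if $h_v\ge2-B-\theta$, and a *seed* if $h_v\ge4-B-\theta$. By (2), a move can flip a site with one plus neighbour only if it is an activator, and a site with none only if it is a seed. Activators have probability
$$p=\varepsilon^{P+o(1)},\qquad P=(2-B-\theta)^2.$$
Seeds have probability at most $\varepsilon^{4P}$.

The *weight* of a set of sites is $\sum\max(g_v,0)^2$. A bounded set has weight at least $c$ with probability at most $\varepsilon^{c+o(1)}$.

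Fix an integer $r>9/B^2$ and put $\rho=2r^2$. A sequence of $r$ sites is *blocked* if its partial sums of $g_v-B$ first leave $[0,\theta]$ by exceeding $\theta$. By the Cauchy–Schwarz inequality, $n$ sites with nonnegative sum have weight at least $nB^2$. Hence, along a sequence of weight less than 9, the sums do leave $[0,\theta]$ within $r$ steps.

There are two kinds of obstacle, each with four orientations.

- A site is a *step pin* if the first $r$ sites of the horizontal or vertical ray from it are blocked.
- A site is a *corner pin* if every Young order of length $r$ in the quadrant with that apex is blocked. A Young order lists the cells of a growing Young diagram. The condition involves only an $r\times r$ square, which we call the square of the pin.

Let $R$ and $Q$ be the infimal weights of step pins and corner pins. Again by Cauchy–Schwarz,
$$R=\min_{n\ge1}\frac{(nB+\theta)^2}{n},\qquad 4B\theta\le R\le4B\theta+B^2,\qquad R\le Q\le(B+\theta)^2<4. \tag{3}$$
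Neither depends on $r$. Raising $g$ or lowering $B$ preserves a pin.

**Lemma 2.** *Let $K$ be $R$ or $Q$, and let $q(B)$ be the probability of a pin of that kind with a given orientation.*

*(a) We have $q=\varepsilon^{K+o(1)}$, and $K$ is continuous and piecewise quadratic in $B$. If $K$ is differentiable at $\bar B$, then uniformly for $|B-\bar B|\le\sigma$,*
$$-\sigma^2q'(B)/q(B)\to K'(\bar B)/2\ge\sqrt{K(\bar B)}.$$

*(b) Two given distinct sites are both such pins with probability at most $\varepsilon^{K+c}$, for some $c>0$.*

*Proof.* The pin condition places $g-B$ in a fixed increasing set. Prescribing the step at which each order leaves $[0,\theta]$ splits this set into finitely many convex polyhedra. Discard those with empty interior. Let $q_j$ be the probabilities of the others, and $K_j$ the minima of $\sum g_v^2$ on their closures.

Since the set is increasing, $K=\min K_j$ and the overall minimizers are nonnegative. Each $K_j$ is convex, differentiable and piecewise quadratic, with $K_j'=2\sum g_v$ at its minimizer. By Prékopa's theorem that marginals of log-concave functions are log-concave [17], the function $-2\sigma^2\ln q_j$ is convex. It converges to $K_j$, so the derivatives converge locally uniformly. Only indices with $K_j(\bar B)=K(\bar B)$ contribute to $q'/q$, and for these $K_j'=K'$. This proves (a).

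A minimizer vanishes outside its quadrant or ray and is at least $B$ at the apex. If one field minimized for two pins, each apex would lie in the quadrant or ray of the other, and they would coincide. This proves (b). ∎

We call a minus site with at least two plus neighbours a *corner*.

**Lemma 3.** *Suppose that the corners of $A$ are pins at mutual distances greater than $3r$. Suppose also that, for $r$ steps at each pin, flips of sites with at least two plus neighbours can only follow its ray or its Young orders. If no minus site is a seed, and no minus site adjacent to $A$ or within $r+1$ of a corner is an activator, then $A$ is stable.*

*Proof.* A move could only follow these orders, and its energy is the sum of their partial sums. While the total is at most $\theta$, each partial sum stays in $[0,\theta]$, because the orders are blocked. The total never becomes negative. ∎

### 2.3 Coercive magnetic field

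For $0\le\theta<2$, let $B_*(\theta)$ be the unique root in $(0,2-\theta)$ of
$$\min(R,\,Q/2)=P. \tag{4}$$

**Theorem 1.** *On $\mathbb Z^2$, as $\sigma\to0$, the probability that $0\in A_\theta(B)$ tends to $0$ if $B<B_*(\theta)$ and to $1$ if $B>B_*(\theta)$.*

By monotonicity it suffices to treat $0<B<2-\theta$. Monotonicity also shows that every positive field reverses the sample when $\theta\ge2$.

*Proof for $B<B_*$.* We construct, whp, an infinite minus strip through the origin whose complement satisfies Lemma 3. We use the fact that a finite-range dependent field whose density tends to one dominates an independent field whose density tends to one [18]. On an oriented lattice, such a field whp contains a doubly infinite oriented path through the origin.

Suppose first that $R<P$, and take $\ell=\varepsilon^{-\nu}$ with $R<\nu<P$. Call $(i,y)$ good if the box $[i\ell,(i+1)\ell]\times[y-10r,y+10r]$ has no activator, and the middle third of each of its rows contains step pins facing left and right. This holds whp. Take a good path with steps $(1,\pm1)$. A strip of $4r+1$ rows can follow it, with each wall making one unit step per box at a step pin.

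Suppose next that $Q<2P$. Take $\ell=\varepsilon^{-\nu}$ with $Q/2<\nu<(P+Q)/3$, and tile the plane with blocks $\ell z+[0,\ell)^2$. Call $z$ good if:

- block $z+(-5,5)$ contains a corner pin opening to the south-east, and block $z+(5,-5)$ contains one opening to the north-west;
- within distance $50\ell$ there is no seed, and no activator within $2r$ of the row or column of such a pin.

The pins exist whp because $\ell^2q\to\infty$. By Harris's inequality, the second condition fails with probability $O(\ell^3qp+\ell^2\varepsilon^{4P})=o(1)$.

Take a good path $(z_i)$ with steps $(2,4)$ and $(4,2)$. Intersect the union of the south-east quadrants of its pins with the union of the north-west quadrants. The result contains the $\ell$-neighbourhood of the broken line through the points $\ell z_i$. It is bounded by two staircases whose corners are the chosen pins, so Lemma 3 applies. ∎

The other half of the proof needs two lemmas, which we use again in Section 3. Let $w(z)$ be the weight of the sites within distance $\rho$ of $z$. Call $z$ *clear* if $w(z)<R$, and *marked* if $g_z\ge B$.

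Let a stable set $A$ contain the row below a rectangle $\Omega$ and the column to its left. Let $\lambda$ be the largest Young diagram in $A\cap\Omega$ anchored at the lower left. Each corner of $\lambda$ has a vertical and a horizontal *arm*. These consist of the sites of $\Omega$ that run upwards and rightwards from the corner along the wall. We list the arms from the top of $\Omega$ to its right side, and call an arm *long* if it has at least $r$ sites.

**Lemma 4.** *Suppose that $w<2R$ on $\Omega$, and that its top row and right column are clear.*

*(a) Every corner is marked, and the first $r$ sites of every long arm have weight at least $R$.*

*(b) A run of short arms extends at most $r^2$ in each direction.*

*(c) If there are long arms, the first is vertical and the last is horizontal.*

*(d) If a long vertical arm is followed, among the long arms, by a horizontal one, they share their corner. This corner has $w\ge Q$, and it is a corner pin if no activator lies in its square.*

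*Proof.* Restrict to $\Omega$, with minus spins above and to the right, and reset the fields of the activators to zero. Then $A\cap\Omega$ is still stable, and every move from $\lambda$ produces a larger Young diagram. By Lemma 1 and maximality, $\lambda$ is stable.

Hence its corners are marked and its long arms are blocked, which gives (a). Likewise, a corner with two long arms is a corner pin for the reset fields.

A run of $2r$ short arms would put $r$ marked sites within distance $r^2$, with weight more than $9>2R$. This gives (b). If the first long arm were horizontal, its first $r$ sites would lie within $\rho$ of a site of the top row, which is clear. The last long arm is treated in the same way, giving (c). In (d), two distinct corners would give two disjoint sets of weight at least $R$ within $\rho$ of one site. ∎

An activator is *effective* if the next $r$ sites to its right have $g\le B/2$. Above a plus row, flipping it and then these sites gives a move.

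**Lemma 5.** *Let $P<\nu<R$ and $L=\varepsilon^{-\nu}$. There is a constant $k$ such that the following hold whp in the square $[1,L]^2$, simultaneously for all fields in $[B-\sigma,B]$ and all $0\le y<L$.*

*(a) We have $w<2R$ everywhere, and the two lateral columns are clear.*

*(b) One of the rows $y+\rho+1,\dots,y+k$ is clear.*

*(c) A stable set that contains the middle fifth of row $y$ contains a vertical segment standing on it and reaching row $\min(y+k,L)$.*

*Proof.* Evaluate all thresholds at $B-\sigma$, which changes the exponents by $o(1)$. Part (a) is a union bound. A row fails to be clear with probability at most $\varepsilon^{R-\nu+o(1)}$, and rows more than $2\rho$ apart are independent. This gives (b) for large $k$.

For (c), cut the middle fifth into pieces of length $\varepsilon^{-(\nu+P)/2}$. Above a given piece, whp the next $k$ row segments are clear and each has an effective activator in its middle third. Non-adjacent pieces are independent, so whp such a piece exists for every $y$.

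Restrict the stable set to one of these segments, assuming that the segment below it is plus. The effective activator shows that the restriction is nonempty. Now flip the sites of a minus gap, starting next to a plus site. The energy cannot exceed $\theta$ within $r$ steps, because the sites are clear. A gap of length at least $r$ thus gives a move. So does a shorter gap between two plus sites, since the last flip gains an extra $2>\theta$.

The segment is therefore plus except for fewer than $r$ sites at each end. Repeating this $k$ times proves (c). ∎

*Proof of Theorem 1 for $B>B_*$.* Choose $P<\nu<\min(R,Q/2)$. Whp the square of Lemma 5 also has $w<Q$ everywhere, a clear top row, and no marked site within $\rho$ of its top vertices.

Suppose that a stable set contains rows $0,\dots,y$. Take the vertical segment from Lemma 5(c) and the clear row from Lemma 5(b), using row $L$ instead if $y+k\ge L$. Apply Lemma 4 to the rectangles on both sides of the segment. There are no long arms, so these rectangles are plus except within $r^2$ of their outer top vertices. There is no exception when the top row is $L$, since corners are marked. Hence row $y+1$ is plus, and by induction the whole square is.

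Tile the plane with such squares. Call a square good if it is filled when any one of its four sides is plus and all other outside spins are minus. These events are independent and hold whp, so whp the origin lies in an infinite cluster of good squares. Almost surely this cluster contains a square on which $h>4$ everywhere. That square is plus in every stable set, and hence so is the cluster. ∎

**Proposition 2.** *If $\theta\le4B$, then $Q=\min\{(B+\theta)^2,\frac23(2B+\theta)^2\}<2R$. If $\theta\ge16B$, then $Q>2R$.*

*Proof.* By homogeneity take $B=1$. At a corner pin, the row and the column have initial segments $X$ and $X'$ on which the sum of $g-1$ exceeds $\theta$.

Let $\theta\le4$. If either segment is a single site, the weight is at least $(1+\theta)^2$. Otherwise $m=|X|+|X'|\ge4$. Cauchy–Schwarz against $1_X+1_{X'}$ bounds the weight below by $(m+2\theta)^2/(m+2)$, which is smallest at $m=4$.

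These two bounds are approached by $g=1+\theta$ at the apex, and by $g=2y$ at the apex with $g=y=(2+\theta)/3$ at its two neighbours. Finally, $2R\ge\max(2+4\theta,8\theta)>(1+\theta)^2$.

Let $\theta\ge16$. Filling the first two rows column by column is also a Young order, and gives a further segment $Z$ with sum exceeding $\theta$. The first two columns give $Z'$. Put $\phi=\sqrt2\,1_X+1_Z$ and $\phi'=\sqrt2\,1_{X'}+1_{Z'}$. The weight is at least
$$2\sum g(\phi+\phi')-\sum(\phi+\phi')^2\ge4(1+\sqrt2)\theta+\sum(2\phi-\phi^2)+\sum(2\phi'-\phi'^2)-2\sum\phi\phi'.$$
The term $2\phi-\phi^2$ is negative only on $X\cap Z$, where it equals $-1$. All but at most one of these sites lie below a site of $Z$ where it equals $1$. So the first two sums on the right are each at least $-1$. The product $\phi\phi'$ is supported on a $2\times2$ square and has sum at most $(2+\sqrt2)^2$.

Therefore $Q>9.65\,\theta-25.4$. Taking $n=\lceil\theta\rceil$ in (3) gives $2R\le8\theta+1/8$, which is smaller. ∎

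Substitution in (4) gives the values of $B_*$ in the table. The root satisfies $\theta\le4B$ up to $\theta_2=8/(5+2\sqrt3)$, and the first two formulas cross at $\theta_1=(10-2\sqrt2-4\sqrt3)(2+\sqrt3)$. The root of $R=P$ satisfies $\theta\ge16B$ from $\theta=32/25$ onwards.

## 3 Barkhausen analysis

### 3.1 Critical exponent

Fix $0\le\theta<2$ and a final field $0<\bar B<B_*(\theta)$. We call the wall *flat* if $R<P$ at $\bar B$, and put $K=R$. We call it *faceted* if $R>P$, and put $K=Q$. In the faceted case, (3) and (4) give $P<R\le Q<2P$. We exclude the isolated values of $\bar B$ where $R=P$ or $K$ is not differentiable. Set
$$a=2-\bar B-\theta,\qquad b=\tfrac12K'(\bar B),\qquad\gamma=a/b.$$
By Lemma 2, $\gamma<1$ in the faceted case. Below, $p$ and $q$ without an argument are evaluated at $\bar B$.

The sample is the square $[1,L]^2$ with $L=\varepsilon^{-P-\eta}$. The spins below it are plus and the other outside spins are minus, so a wall starts along the bottom edge. We record the number of spins of $A_\theta(B)$ in the right quarter $x>3L/4$ while $B$ runs from $\bar B-\sigma$ to $\bar B$. This range is much wider than the scale $\sigma^2$ on which $p$ and $q$ vary. Let $N(s,s')$ be the number of jumps of this signal with size in $(s/q,s'/q]$.

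**Theorem 2.** *There is a function $f$ such that, for all sufficiently small $\eta>0$ and all $0<s<s'$,*
$$\frac{4N(s,s')}{Lp}\longrightarrow\int_s^{s'}f(v)\,dv\quad\text{in probability as }\sigma\to0.$$
*If $\gamma<1$, then $f(s)\sim c\,s^{-\alpha}$ as $s\to0$, with $c>0$ and*
$$\boxed{\ \alpha=1-\frac{2(2-\bar B-\theta)}{K'(\bar B)}\ } \tag{5}$$
*If $\gamma>1$, then $f$ has a positive finite limit at $0$. As $s\to\infty$, the tail $\int_s^\infty f$ decays exponentially for a flat wall. For a faceted wall it lies between two constant multiples of $s^{-1/3}$.*

For example, if $\theta\le\sqrt2\,\bar B$ and $1<\bar B+\theta<4-2\sqrt2$, then
$$\alpha=2-\frac{2}{\bar B+\theta},$$
which varies continuously with temperature. Letting $\bar B\uparrow B_*$ in (5) and using Proposition 2 gives the last column of the table.

In the proof we first describe the wall exactly in terms of pins and activators, and then count its jumps. In union bounds, activators are taken at $\bar B$, and pins and weight thresholds at $\bar B-\sigma$. The conclusions then hold throughout the sweep. Whp the sample has no seed.

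We also use the Chen–Stein theorem [19]. A finite family of locally dependent indicators differs in total variation from an independent family with the same marginals by at most a constant times
$$\sum\mathbb P(i)\mathbb P(j)+\sum_{i\ne j}\mathbb P(i\cap j), \tag{6}$$
where both sums run over pairs in a common dependency neighbourhood. We apply it to the events that a pin is released, or an activator appears, at a given site in a given field interval. The bound does not grow when the intervals are refined, so it also applies to the exact fields of release and appearance.

In the resulting *independent model*, the sets of pins and activators form a Markov process in $B$. Write $B=\bar B+\sigma^2u$. By Lemma 2, uniformly over the sweep,
$$p(B)=p\,e^{(a+o(1))u},\qquad q(B)=q\,e^{-(b+o(1))u}. \tag{7}$$
Per unit of $u$, each pin is released at rate $b+o(1)$. Each site that is not yet an activator becomes one at rate $(a+o(1))p(B)$.

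### 3.2 Flat walls

Put $d=\varepsilon^{-R-\eta}$. The first row contains $\varepsilon^{-\eta+o(1)}$ activators, and $dp=\varepsilon^{P-R-\eta+o(1)}$. For small $\eta$, whp $w<9$ along this row and each of these activators has the following properties.

- No lateral side, and no other activator of the first $2r$ rows, lies within distance $3d$.
- The $2r$ sites on each side of it have $|h|<B/2$.
- On each side, within distance $d$, there is an outward step pin that survives up to $\bar B$.

At field $B$, take around each current activator the interval of the first row that ends just before the nearest outward step pins. The union of these intervals is stable by Lemma 3, so it contains $A_\theta(B)$.

By Lemma 1, $A_\theta(B)$ is built by moves inside this union. In each interval the first flip is the activator, and later flips extend a subinterval around it. The activator is effective, so this subinterval is nonempty. Stability forces it to end at step pins. Thus $A_\theta(B)$ equals the union.

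Condition on the activators. This changes the law of the other fields in the relevant stretches by $O(\varepsilon^{-2\eta}dp)=o(1)$. By Lemma 2(b), the bound (6) for the pins in these stretches is at most $\varepsilon^{c-2\eta+o(1)}=o(1)$. We may therefore use the independent model.

In units of $1/q(B)$, a new activator produces a jump that is asymptotically the sum of two independent unit exponentials. The release of an end of an interval produces one unit exponential. The observed region contains $(1+o(1))Lp(B)/4$ intervals. Hence jumps of size at most $s/q(B)$ occur at rate
$$\tfrac14Lp(B)\,\big(F(s)+o(1)\big), \tag{8}$$
where
$$F(s)=a\,[1-(1+s)e^{-s}]+2b\,(1-e^{-s}). \tag{9}$$

### 3.3 Faceted walls

Put $H=\varepsilon^{P-Q-2\eta}$, so that $H\ll L$ and $LH=\varepsilon^{-Q-3\eta}$. In this subsection "pin" means corner pin. For small $\eta$, the following hold whp in the first $H$ rows. The brackets give the exponent of $\varepsilon$ in the union bound, up to $o(1)$. We use independence on disjoint sets, and Harris's inequality in (ii).

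1. (i) We have $w<Q+4\eta$, and pins of the same orientation are more than $\rho$ apart. [$\min(\eta,c-3\eta)$]
2. (ii) No activator lies within $\rho$ of a lateral side, or of the column of a site with $w\ge Q$. [$2P-Q-5\eta$]
3. (iii) No horizontal segment of $r$ sites and weight at least $R$ lies within $\rho$ of the row of a pin, unless it meets the square of that pin. The same holds for vertical segments and columns. [$R-P-4\eta$]
4. (iv) Consider a point where the row of a pin meets a lateral side, or meets the column of a second pin with a disjoint square. No marked site outside those squares lies within $\rho$ of this point. [$B^2-6\eta$]
5. (v) Every activator in the row of a pin is effective. [$B^2/4-4\eta$]

The bound (6) for activators and pins of one orientation is $O(LH(p^2+\varepsilon^{Q+c}))=o(1)$. The independent model therefore applies to each side of the wall.

**The candidate wall.** Put $I_0=[1,L]$. If row $y$ has no activator above $I_{y-1}$, let $I_y$ be empty. Otherwise start with the interval spanned by these activators. Extend it in each direction until it reaches the end of $I_{y-1}$ or is adjacent to a pin opening outwards and upwards. Call the result $I_y$, and let $W(B)$ be the union of the rows $I_y\times\{y\}$. This set increases with $B$.

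Let $\xi_y$ be the right end of $I_y$. A pin at distance $j$ from this end stops the row only if no activator lies between them, which has probability about $e^{-jp(B)}$. Hence $\xi_y$ is a random walk for as long as the interval is nonempty. It moves with probability $(1+o(1))q(B)/p(B)$ per row, by an asymptotically exponential distance of mean $1/p(B)$. The left end behaves in the same way.

The height needed to travel a distance $L$ is of order $Lp^2/q\ll H$, so whp $W$ ends below row $H$. Apply Chebyshev's inequality on a grid of fields of spacing $\sigma^3$, and interpolate by monotonicity. Whp, for every $B$ in the sweep, there is then a row $y_B$ at which both ends have moved by between $0.3L$ and $0.35L$.

**Lemma 6.** *Whp, $A_\theta(B)$ and $W(B)$ agree in the right quarter throughout the sweep.*

*Proof.* The corners of $W$ are pins. They are far apart by (i) and (ii), since opposite corners are separated by the column of an activator. The horizontal parts of the wall carry no activators by construction, and the vertical parts carry none by (ii). Lemma 3 shows that $W$ is stable, so $A:=A_\theta(B)\subset W$.

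We prove the reverse inclusion up to row $y_B$ by induction. This suffices, because $W$ does not meet the right quarter above that row. Suppose that it holds up to row $y<y_B$. Then $A$ contains the middle fifth of these rows. Lemma 5 gives a plus column from row $0$ to a clear row $y'>y+\rho$. Apply Lemma 4 to the rectangle on the right of this column. The left side is symmetric.

By (ii), each junction in Lemma 4(d) is a pin. Two consecutive long arms cannot have the same direction, since this would give a segment forbidden by (iii). Short arms after the first long arm would give a marked site forbidden by (iv). Below row $y'-\rho$, the complement of $\lambda$ is therefore a union of quadrants at pins.

We claim that the horizontal arm of such a pin $z$ has no activator. Otherwise, by (ii) and (v), some site of the arm lies in $A$. The pin itself is not in $A$, by maximality of $\lambda$. Let $z=v_1,\dots,v_n$ be the initial minus run of the arm, and flip it from right to left.

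During the first $r$ flips, and before $z$ is reached, the sum of $g-B$ cannot exceed $\theta$. If it did, we would have a segment of weight at least $R$. Such a segment is forbidden by (iii) if it misses the square of $z$. If it meets the square, then together with the blocked column of $z$ it gives $w(z)\ge2R$. Stability now forces
$$n\le r,\qquad\sum_{i=1}^n(g_{v_i}-B)\ge2,\qquad x:=g_z-B\ge2-\theta.$$

If $\theta<1$, this gives $w(z)\ge(B+2-\theta)^2>(B+\theta)^2\ge Q$, contradicting (i) for small $\eta$.

If $\theta\ge1$, apply the inequality $\max(g,0)^2\ge4B(g-B)$ to the other sites of the row and of the blocked column. It gives
$$w(z)\ge(B+x)^2+4B(2-x)+4B(\theta-x)\ge4B(2+\theta)-8B^2.$$
Since $2P>Q\ge4B\theta\ge4B$, we have $1\ge2-\theta>B+\sqrt{2B}$, and hence $2-\theta>3B$. Therefore $w(z)>8B\theta+2B^2\ge2R$, again a contradiction. This proves the claim.

The arm of the lowest pin reaches the right side, and the arm of each higher pin reaches the column of the pin below it. These arms have no activators. Working upwards, the definition of $I_y$ shows that $W$ stops before each of these pins. Thus $\lambda$ contains the part of $W$ in the rectangle up to row $y+1$. ∎

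**The jumps.** We now work in the independent model. Rescale horizontal lengths by $p(B)$ and heights by $q(B)/p(B)$, so that areas are measured in units of $1/q(B)$. The wall becomes a staircase whose horizontal and vertical pieces are independent unit exponentials.

A jump occurs when a corner is removed, either because its pin is released or because an activator appears on its horizontal arm. For an arm of length $D_0$ this happens at rate $b+aD_0$. With probability $1-o(1)$ the row has no second pin, so the new wall starts a distance $D_0$ to the right of the old one. Both walls then follow the same independent rows.

Let $D$ be their separation. The right wall steps at rate 1 by a unit exponential distance, and the walls merge if this distance exceeds $D$. The left wall steps alone when it meets a pin that an activator screens from the right wall. This happens at rate $1-e^{-D}$. So $D$ converges to the Markov process with generator
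$$\mathcal L\varphi(D)=\int_0^\infty\Big[\varphi\big((D-x)_+\big)-\varphi(D)+(1-e^{-D})\big(\varphi(D+x)-\varphi(D)\big)\Big]e^{-x}dx.$$
We have $\mathcal LD=0$, so $D$ is a nonnegative martingale and is eventually absorbed at zero. The size of the jump is the area $S=\int D\,dy$.

Cutting the rows at the corners of the wall gives independent, identically distributed blocks. Whether a jump has size at most $s$ is decided by a bounded number of subsequent blocks, up to an arbitrarily small probability. The same fact makes the edge of the observed region negligible. The law of large numbers then gives (8), with an error tending to zero in mean, where now
$$F(s)=\mathbb E\big[(b+aD_0)\,1_{\{S\le s\}}\big] \tag{10}$$
and $D_0$ is a unit exponential.

The function $F$ is continuous. Since $D$ first jumps at rate at most 2, we have $\mathbb P(S\le s\mid D_0)\le2s/D_0$. Hence $F(s)=O(s\ln(1/s))$ as $s\to0$.

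For large $s$, stop $D$ when it reaches $0$ or exceeds a level $m>\max(D_0,1)$. The overshoot is a unit exponential, so the level is exceeded with probability $D_0/(m+1)$. A direct computation gives
$$\mathcal LD^3=12D-e^{-D}(3D^2+6D)\ge6D.$$
The mean area accumulated before stopping is thus $O(D_0m^2)$. With $m=s^{1/3}$, Markov's inequality gives $\mathbb P(S>s\mid D_0)=O(D_0s^{-1/3})$.

Conversely, the variance of $D$ grows at rate at most 4. After exceeding $m$, it therefore stays above $m/2$ for a height $m^2/32$ with probability at least $1/2$, by Doob's inequality. It then accumulates an area of at least $m^3/64$. Taking $m=4s^{1/3}$, we conclude that
$$F(\infty)-F(s)\asymp s^{-1/3}. \tag{11}$$

### 3.4 Pooling over the sweep

*Proof of Theorem 2.* In both cases, the number of jumps in a size range is the integral of its rate plus a martingale. The total rate has mean $O(Lp(B))$. By (7), the martingale has variance $O(Lp)$, which is negligible compared with $(Lp)^2$. The range $u<-M$ contributes $O(Lp\,e^{-aM/2})$ jumps on average.

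A size $s/q$ corresponds to the size $se^{-bu}$ in the units of (8). Hence $4N(s,s')/(Lp)$ converges in probability to $G(s')-G(s)$, where
$$G(s)=\int_{-\infty}^0e^{au}F(se^{-bu})\,du=\frac{s^\gamma}{b}\int_s^\infty\frac{F(v)}{v^{1+\gamma}}\,dv.$$
Therefore
$$f(s)=G'(s)=\frac{\gamma s^{\gamma-1}}{b}\int_s^\infty\frac{F(v)}{v^{1+\gamma}}\,dv-\frac{F(s)}{bs}. \tag{12}$$
In both cases $F$ is bounded and $F(s)=O(s\ln(1/s))$ at the origin. If $\gamma<1$, the integral in (12) converges at zero to a positive number, and the second term is negligible. This gives (5).

If $\gamma>1$, the wall is flat and $F(s)\sim2bs$, so $f(s)\to2/(\gamma-1)$. The statements on large jumps follow by inserting (9) or (11) into the first expression for $G$. ∎

## 4 Discussion

The temperature dependence of $\alpha$ has a simple origin. As the field rises, events become more frequent at the rate $a$, while obstacles become rarer, and jumps larger, at the rate $b$. Pooling the jumps produces a power law with exponent $1-a/b$. At weak disorder $a$ is the field of a marginal activator, and $b$ is the total pinning field of the most likely obstacle. Heating changes that obstacle from a single site to three sites and, at higher temperature, to a long row. The exponent $4/3$ of the large jumps of a faceted wall comes instead from the coalescence of random walks, and does not depend on temperature.

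The same obstacle fixes the coercive field. Its decrease is initially linear in $T\ln t$, so Gaunt's $T^{2/3}$ law does not hold in this limit. It vanishes quadratically as $T\ln t\to4$.

The theorems concern the iterated limit described in Section 1, and Theorem 2 concerns a wall that is already present. The simulations in [1] start from saturation at moderate disorder and merge avalanches within each field step. Their zero-temperature exponent, slightly above $0.3$, is close to $1-1/\sqrt2$, but we do not claim that the mechanism is the same. Indeed, the values in our table increase with temperature, whereas those reported in [1, 2] decrease. Fixed disorder, the random-bond model, and a closed form for $Q$ when $4B<\theta<16B$ are not treated here.
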